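\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\slinf}{\mathfrak{sl}^{\infty}}
\newcommand{\slstar}{\mathfrak{sl}^{*}}
\newcommand{\Meager}{\mathcal{M}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Estar}{\mathcal{E}^{*}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\SMZ}{\mathcal{SMZ}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Slm}{\mathcal{S}lm}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\cantor}{2^{<\omega}}
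\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\PIF}{\Pi F}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}

\title[A Galvin--Mycielski--Solovay theorem for measure]{Translations of measure zero sets: a Galvin--Mycielski--Solovay theorem for measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that translates of a single null set can imitate an arbitrary family of summable slaloms. This gives a translation-free description of the sets all of whose uniformly continuous images are strongly meager. It follows that the transitive covering number of the null ideal is a slalom number, the same for all non-discrete locally compact Polish groups, which closes the gap between two bounds of Bartoszy\'nski and Judah. We prove that the inequality $\cov(\Null)<\ppp$ implies that the strongly meager sets of reals are exactly the sets of size less than $\cov(\Null)$. Thus the dual Borel conjecture follows from $\cov(\Null)=\omega_{1}<\ppp$. We also show that, under $\ppp=\continuum$, the strongly meager sets of reals form an ideal if and only if $\cov(\Null)<\continuum$. Finally, we obtain a new upper bound for the transitive covering number of the ideal generated by closed null sets.
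\end{abstract}

\maketitle

\section{Introduction}

We write $\Meager$ and $\Null$ for the ideals of meager and of null subsets of $\Cantor$, and $\E$ for the ideal of sets contained in a null $F_{\sigma}$-set. For an ideal $\mathcal{I}$ on $\Cantor$, the class $\mathcal{I}^{*}$ consists of the sets $X$ with $X+A\neq\Cantor$ for all $A\in\mathcal{I}$. The least size of a set outside a class $\mathcal{X}$ is $\non(\mathcal{X})$, and $\non(\mathcal{I}^{*})$ is called the transitive covering number of $\mathcal{I}$. Our subject is the class $\Null^{*}$ and its versions in other groups.

\begin{definition}
Let $G$ be a non-discrete locally compact Polish group. A set $Y\subseteq G$ is \emph{strongly meager} if for every Haar null set $N\subseteq G$ there is $t\in G$ with $Yt\cap N=\emptyset$. The class of these sets is $\SM(G)$, and $\SM=\SM(\Cantor)=\Null^{*}$.
\end{definition}

The definition was suggested by the following description of the class $\SMZ$ of strong measure zero sets.

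\begin{theorem}(Galvin, Mycielski, Solovay; \cite{GMS})
$\Meager^{*}=\SMZ$.
\end{theorem}

So on the side of category the group operation can be eliminated. In particular, $\non(\Meager^{*})$ has a combinatorial description in terms of infinitely equal functions, and $\min\{\bbb,\non(\Meager^{*})\}=\min\{\bbb,\cov(\Meager)\}$ (Miller \cite{Miller}, Pawlikowski \cite{PawTrans}). On the side of measure only estimates were available. To state them we need some notation.

\subsection{Slalom numbers}
For $F,b\in\Baire$ with $F$ positive, let $\PIF=\prod_{n}F(n)$ and $\Slm(F,b)=\prod_{n}[F(n)]^{\leq b(n)}$. Both are compact spaces. We call $(F,b)$ \emph{summable} if $\sum_{n}b(n)/F(n)<\infty$. For $g\in\PIF$ and $S\in\Slm(F,b)$ we write $g\in^{\infty}S$ if $g(n)\in S(n)$ infinitely often, and $g\in^{*}S$ if this happens for almost all $n$. Define:
\begin{itemize}
\item[--] $\slinf$ is the least size of a family $\mathcal{F}\subseteq\Slm(F,b)$, with $(F,b)$ ranging over summable pairs, such that $\forall g\in\PIF$ $\exists S\in\mathcal{F}$ $g\in^{\infty}S$,
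\item[--] $\slstar$ is the same number with $\in^{*}$ in place of $\in^{\infty}$.
\end{itemize}
The letter $\mu$ stands for the uniform product measure on $\Cantor$ or on $\PIF$, and $=^{*}$ means equality at almost all coordinates. For the cardinals $\bbb$, $\ppp$, $\cov(\Null)$ and $\non(\Null)$ see \cite{BJ}. We use $\ppp\leq\bbb$ and Bell's theorem \cite{Bell} that Martin's axiom holds for $\sigma$-centered posets and fewer than $\ppp$ dense sets.

\begin{theorem}(Bartoszy\'nski, Judah; \cite{BJimages})\label{BJbounds}
$\slinf\leq\non(\SM)\leq\slstar$.
\end{theorem}

Cie\'slak \cite{Cieslak} recently returned to these estimates and studied their analogue for the larger class $\Estar$. He proved $\slstar\leq\non(\Estar)$, bounded $\non(\Estar)$ from above by the cardinal associated with the Laver property, and asked for its exact value. The difficulty with upper bounds is the same for both classes. A finite group has far fewer elements than small subsets, so the translates of one set look much easier to avoid than an arbitrary family of slaloms. We show that for null sets they are not.

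\begin{definition}
A set $X\subseteq\Cantor$ is \emph{slalom-small} if for every summable $(F,b)$ and every continuous $S:\Cantor\rightarrow\Slm(F,b)$ there is $g\in\PIF$ such that
\begin{center}
$\forall x\in X$ $\forall^{\infty}n$ $g(n)\notin S(x)(n)$.
\end{center}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a non-discrete locally compact Polish group. There is a continuous injection $j:\Cantor\rightarrow G$ such that for every $X\subseteq\Cantor$ the following are equivalent:
\begin{enumerate}
\item $f[X]\in\SM(G)$ for every continuous $f:\Cantor\rightarrow G$,
\item $j[X]\in\SM(G)$,
\item $X$ is slalom-small.
\end{enumerate}
Moreover, $\non(\SM(G))=\slinf$.
\end{theorem}

For the Cantor group, presented as $\mathcal{P}(\cantor)$, one can take for $j(x)$ the branch $\{x|_{n}:n\in\omega\}$. Images do not appear in the theorem of Galvin, Mycielski and Solovay because $\SMZ$ is closed under them. For measure they cannot be omitted: under the Continuum Hypothesis a strongly meager set may have a uniformly continuous image that is not strongly meager (Nowik, Weiss \cite{NowikWeiss}; see also \cite{BNW}).

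The sections are organized in the following way:
\begin{itemize}
\item[--] Section \ref{SecFinite} contains the finite combinatorial theorem on which everything else rests.
\item[--] In Section \ref{SecMain} we prove Theorem \ref{main} and deduce that $\min\{\bbb,\non(\SM)\}=\min\{\bbb,\cov(\Null)\}$.
\item[--] In Section \ref{SecDual} we determine all strongly meager sets of reals under $\cov(\Null)<\ppp$. In particular, if $\ppp>\omega_{1}$, then the dual Borel conjecture is equivalent to $\cov(\Null)=\omega_{1}$.
\item[--] In Section \ref{SecIdeal} we decide, under $\ppp=\continuum$, when the strongly meager sets of reals form an ideal.
\item[--] In Section \ref{SecE} we show that $\non(\Estar)\leq\max\{\slstar,\non(\Null)\}$. We do not determine $\non(\Estar)$ in all cases.
\end{itemize}

\section{Realizing finite set systems by translations}\label{SecFinite}

Throughout this section $(A_{k})_{k\in K}$ is a finite family of subsets of a finite non-empty set $\Omega$.

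\begin{definition}
Let $\Gamma$ be a finite abelian group and let $v_{k}\in\Gamma$ for $k\in K$. The family $(A_{k})$ is \emph{$\eta$-realized} in $\Gamma$ along $(v_{k})$ if there are $D\subseteq\Gamma$ with $|D|\leq\eta|\Gamma|$ and $\pi:\Gamma\rightarrow\Omega$ such that for all $z\in\Gamma$ and $k\in K$
\begin{center}
if $z\notin D$ and $z+v_{k}\notin D$, then $\pi(z)\notin A_{k}$.
\end{center}
\end{definition}

The point of the next theorem is that $\varepsilon$ does not depend on the sizes of $\Omega$ and $K$.

\begin{theorem}\label{finite}
For every $\eta>0$ there is $\varepsilon=\varepsilon(\eta)>0$ with the following property. If $|A_{k}|\leq\varepsilon|\Omega|$ for all $k\in K$, and $q_{k}\geq2$ are arbitrary integers, then $(A_{k})$ is $\eta$-realized in $\prod_{k\in K}\Z/q_{k}$ along the unit vectors $e_{k}$.
\end{theorem}

We first reduce the problem to finding suitable weights. Covering a group by few translates is an old device, going back to Lorentz \cite{Lorentz}, and random translates of the level sets of a density are used in a similar way in \cite{KORW}.

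\begin{lemma}\label{weights}
Let $\Gamma$ be a finite abelian group, $v_{k}\in\Gamma$ and $\delta>0$. Suppose that $u,w:\Gamma\rightarrow[0,\infty)$ and $\pi_{0}:\Gamma\rightarrow\Omega$ satisfy $\sum_{z}u(z)\geq\frac12$, $\sum_{z}w(z)\leq\delta$ and
\begin{center}
if $\pi_{0}(z)\in A_{k}$, then $w(z+v_{k})\geq u(z)$.
\end{center}
Then $(A_{k})$ is $3\sqrt{\delta}$-realized in $\Gamma$ along $(v_{k})$.
\end{lemma}

\begin{proof}
For $t>0$ let $Z_{t}=\{z:u(z)\geq t\}$ and $N_{t}=\{z:w(z)\geq t\}$. We have $\int_{0}^{\infty}|Z_{t}|\,dt\geq\frac12$ and $\int_{0}^{\infty}|N_{t}|\,dt\leq\delta$. So we can fix $t$ such that $Z=Z_{t}$ is non-empty and $N=N_{t}$ satisfies $|N|\leq2\delta|Z|$.

Put each element of $\Gamma$ into a set $W$ independently with probability $p=\min\{1,1/(\sqrt{\delta}|Z|)\}$. The expected size of $W+N$ is at most $p|\Gamma||N|\leq2\sqrt{\delta}|\Gamma|$. A given point lies outside $W+Z$ with probability $(1-p)^{|Z|}\leq e^{-1/\sqrt{\delta}}\leq\sqrt{\delta}$. Hence for some $W$ the set
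\[
D=(W+N)\cup(\Gamma\setminus(W+Z))
\]
has at most $3\sqrt{\delta}|\Gamma|$ elements. For $z\notin D$ choose $a\in W$ with $z-a\in Z$ and let $\pi(z)=\pi_{0}(z-a)$. On $D$ define $\pi$ arbitrarily. If $z\notin D$ and $\pi(z)\in A_{k}$, then $w(z-a+v_{k})\geq u(z-a)\geq t$, so $z+v_{k}\in a+N\subseteq D$.
\end{proof}

The next lemma contains the main idea. We attach a cyclic counter to every point of $\Omega$, and let $v_{k}$ advance the counters in $A_{k}$. The weight of a counter falls slowly at each step and jumps up when the counter overflows. As $A_{k}$ is small, one overflow outweighs all the losses together. As $\Omega$ is large, some counter is usually about to overflow.

\begin{lemma}\label{counters}
Let $0<\delta<1$ and assume that $|A_{k}|\leq\frac12\delta^{2}|\Omega|$ for all $k\in K$. Then $(A_{k})$ is $3\sqrt{\delta}$-realized in some finite abelian group along some $(v_{k})$.
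\end{lemma}

\begin{proof}
Let $m=\max_{k}|A_{k}|$; we may assume $m\geq1$. Put $\ell=2m\leq\delta^{2}|\Omega|$ and $\Gamma=(\Z/\ell)^{\Omega}$, and let $v_{k}$ be the characteristic function of $A_{k}$. Let $p$ be the probability distribution on $\{0,\dots,\ell-1\}$ given by $p(i)=c\delta^{i/m}$. The normalizing constant satisfies $c\geq1/\ell$, so $p(\ell-1)\geq\delta^{2}/\ell\geq1/|\Omega|$. Moreover,
\[
p(i+1)=\delta^{1/m}p(i)\quad\text{for }i<\ell-1,\qquad p(0)=\delta^{-2}\delta^{1/m}p(\ell-1).
\]
Let $P(z)=\prod_{a\in\Omega}p(z(a))$, and let $Z$ be the set of those $z\in\Gamma$ that take the value $\ell-1$ somewhere. Then
\[
P(Z)\geq1-(1-1/|\Omega|)^{|\Omega|}>\tfrac12.
\]
Choose $\pi_{0}:\Gamma\rightarrow\Omega$ so that $z(\pi_{0}(z))=\ell-1$ for $z\in Z$. If $z\in Z$ and $\pi_{0}(z)\in A_{k}$, then adding $v_{k}$ changes at most $m$ coordinates, and at least one of them goes from $\ell-1$ to $0$. Therefore
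\[
P(z+v_{k})\geq\delta^{-2}(\delta^{1/m})^{m}P(z)=\delta^{-1}P(z).
\]
Apply Lemma \ref{weights} with $u=P\cdot1_{Z}$ and $w=\delta P$.
\end{proof}

A second use of the same idea moves the realization to a prescribed group.

\begin{proof}[Proof of Theorem \ref{finite}]
Fix $0<\delta\leq\frac12$ with $3\sqrt{2\delta}\leq\eta$. By Lemma \ref{counters} there is $\varepsilon>0$, depending only on $\delta$, such that a family with $|A_{k}|\leq\varepsilon|\Omega|$ is $\delta^{2}$-realized in some $\Gamma$ along some $(v_{k})$. Let $D$ and $\pi$ witness this.

Represent the elements of $\Delta=\prod_{k}\Z/q_{k}$ by integer vectors $s$ with $0\leq s_{k}<q_{k}$. Let $Q$ be the probability distribution on $\Delta$ proportional to $\delta^{\sum_{k}s_{k}}$. By averaging over $c\in\Gamma$ we find $c$ such that, for
\[
h(s)=c+\sum_{k\in K}s_{k}v_{k}\qquad\text{and}\qquad B=h^{-1}[D],
\]
we have $Q(B)\leq\delta^{2}$. Define $\pi_{0}=\pi\circ h$, $u=Q\cdot1_{\Delta\setminus B}$ and $w=\delta Q+\delta^{-1}Q\cdot1_{B}$. Then $\sum u\geq\frac12$ and $\sum w\leq2\delta$.

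Suppose that $s\notin B$ and $\pi_{0}(s)\in A_{k}$. There are two cases.
\begin{itemize}
\item[--] If $s_{k}=q_{k}-1$, then $Q(s+e_{k})\geq\delta^{-1}Q(s)$.
\item[--] If $s_{k}<q_{k}-1$, then $Q(s+e_{k})=\delta Q(s)$ and $h(s+e_{k})=h(s)+v_{k}\in D$, so $s+e_{k}\in B$.
\end{itemize}
In both cases $w(s+e_{k})\geq Q(s)=u(s)$. Lemma \ref{weights} now applies in $\Delta$, with $2\delta$ in place of $\delta$.
\end{proof}

\section{Strongly meager images and the uniformity of $\SM$}\label{SecMain}

In this section $G$ is a non-discrete locally compact Polish group. For $x\in\Cantor$ let $\br(x):\cantor\rightarrow\{0,1\}$ be the characteristic function of $\{x|_{n}:n\in\omega\}$. Fix a one-to-one enumeration $(\sigma_{i})_{i\in\omega}$ of $\cantor$.

\subsection{From translations to slaloms}

\begin{definition}
Let $X\subseteq\Cantor$. A family $(a_{x})_{x\in X}$ of elements of $G$ \emph{has digits} if there are integers $q_{\sigma}\geq2$, a Borel map $d:G\rightarrow\prod_{\sigma\in\cantor}\Z/q_{\sigma}$ and a null set $N_{0}\subseteq G$ such that
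\begin{itemize}
\item[--] preimages of null sets under $d$ are null,
\item[--] $d(a_{x}t)=^{*}d(t)+\br(x)$ for all $x\in X$ and $t\in G\setminus N_{0}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{digits}
If $(a_{x})_{x\in X}$ has digits and $\{a_{x}:x\in X\}\in\SM(G)$, then $X$ is slalom-small.
\end{lemma}

\begin{proof}
Let $(F,b)$ be summable and let $S:\Cantor\rightarrow\Slm(F,b)$ be continuous. Choose $n_{0}<n_{1}<\dots$ with $\sum_{n\geq n_{i}}b(n)/F(n)\leq\varepsilon(2^{-i})$, and put $J_{i}=[n_{i},n_{i+1})$ and $\Omega_{i}=\prod_{n\in J_{i}}F(n)$. Choose $m_{0}<m_{1}<\dots$ so that $S(x)|_{J_{i}}$ depends only on $x|_{m_{i}}$. For $\sigma\in2^{m_{i}}$ and any $x\supseteq\sigma$ let
\[
A_{\sigma}=\{s\in\Omega_{i}:\exists n\in J_{i}\ \ s(n)\in S(x)(n)\}.
\]
Then $|A_{\sigma}|\leq\varepsilon(2^{-i})|\Omega_{i}|$. By Theorem \ref{finite}, the family $(A_{\sigma})_{\sigma\in2^{m_{i}}}$ is $2^{-i}$-realized in $\prod_{\sigma\in2^{m_{i}}}\Z/q_{\sigma}$ along the unit vectors, by some $D_{i}$ and $\pi_{i}$. Write $d_{i}(t)$ for the restriction of $d(t)$ to $2^{m_{i}}$. By the Borel--Cantelli lemma the set
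\[
N=N_{0}\cup\{t\in G:\exists^{\infty}i\ \ d_{i}(t)\in D_{i}\}
\]
is null.

We may assume that $X$ has an element $x_{0}$. Take $t\in G$ such that $a_{x}t\notin N\cup a_{x_{0}}N$ for all $x\in X$. Taking $x=x_{0}$ shows that $t\notin N$. Let $g\in\PIF$ satisfy $g|_{J_{i}}=\pi_{i}(d_{i}(t))$ for all $i$. If $x\in X$, then for almost all $i$ both $d_{i}(t)$ and $d_{i}(a_{x}t)=d_{i}(t)+e_{x|_{m_{i}}}$ lie outside $D_{i}$, and so $g|_{J_{i}}\notin A_{x|_{m_{i}}}$. Thus $g(n)\notin S(x)(n)$ for almost all $n$.
\end{proof}

On the line, digits are provided by the next observation. Here $\|r\|$ is the distance from $r$ to $\Z$.

\begin{lemma}\label{line}
Let $G$ be $\R$ or $\R/\Z$, and let $\xi_{i}$ be positive integers such that $2\xi_{i}$ divides $\xi_{i+1}$. Suppose that for every $x\in X$ and almost all $i$
\begin{equation}\label{approx}
\|\xi_{i}a_{x}-\tfrac12\br(x)(\sigma_{i})\|\leq2^{-i}.
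\end{equation}
Then $(a_{x})_{x\in X}$ has digits.
\end{lemma}

\begin{proof}
Take all $q_{\sigma}=2$ and $d(t)(\sigma_{i})=\lfloor2\xi_{i}t\rfloor\bmod2$. These functions have period $1$, and by the divisibility assumption they are independent fair bits on $[0,1)$. Let $N_{0}$ be the null set of those $t$ for which $\xi_{i}t$ is within $2^{-i}$ of $\frac12\Z$ for infinitely many $i$. For $t\notin N_{0}$ and large $i$, the error allowed in \eqref{approx} does not affect the bit $d(a_{x}+t)(\sigma_{i})$.
\end{proof}

\begin{lemma}\label{embedding}
There is a continuous injection $j:\Cantor\rightarrow G$ such that $(j(x))_{x\in\Cantor}$ has digits.
\end{lemma}

\begin{proof}
Injectivity is automatic, since $\br(x)=^{*}\br(y)$ only for $x=y$. We begin with three special cases.
\begin{itemize}
\item[--] If $G$ is a countably infinite product of non-trivial finite cyclic groups, index the factors by $\cantor$, and take $j=\br$ and the identity for $d$.
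\item[--] If $G$ is $\R$ or $\R/\Z$, let $\xi_{0}=1$, $\xi_{i+1}=2^{i+1}\xi_{i}$ and $j(x)=\sum_{\sigma_{i}\subseteq x}1/(2\xi_{i})$, and use Lemma \ref{line}.
\item[--] If $G$ is the group of $p$-adic integers, let $j(x)=\sum_{\sigma_{i}\subseteq x}p^{i^{2}}$ and let $d(t)(\sigma_{i})$ be the digit of $t$ at position $i^{2}$. When $j(x)$ is added to $t$, a carry can reach position $i^{2}$ only if the $2i-2$ preceding digits of $t$ all equal $p-1$. For almost every $t$ this happens for only finitely many $i$.
\end{itemize}

Next let $G$ be compact and abelian. Its dual is an infinite abelian group, so it contains $\Z$, a Pr\"ufer group, or an infinite direct sum of non-trivial finite cyclic groups. By duality there is a continuous homomorphism $\varphi$ of $G$ onto one of the compact groups above. It is open and preserves Haar measure. If $j'$ and $d'$ work for the image, then Michael's zero-dimensional selection theorem \cite{Michael} gives a continuous $j$ with $\varphi\circ j=j'$, and we take $d=d'\circ\varphi$.

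In general, $G$ has a closed subgroup $H$ that is either isomorphic to $\R$ or infinite, compact and abelian. Indeed, if $G$ is not totally disconnected, then it has a non-trivial one-parameter subgroup \cite{MZ}, whose closure is a copy of $\R$ or is compact \cite[9.1]{HR}. If $G$ is totally disconnected, then it has an infinite compact open subgroup \cite[7.7]{HR}, and every infinite compact group has an infinite abelian subgroup \cite{Zelmanov}.

A Borel transversal for the cosets $Ht$ yields a Borel map $h:G\rightarrow H$ with $h(at)=ah(t)$ for $a\in H$. If $N\subseteq H$ is Borel and null in $H$, then for each $t$ the set $\{a\in H:at\in h^{-1}[N]\}=Nh(t)^{-1}$ is null in $H$. By Fubini's theorem $h^{-1}[N]$ is null in $G$. So if $j$ and $d$ work for $H$, then $j$ and $d\circ h$ work for $G$.
\end{proof}

\subsection{From slaloms to translations}
This direction extends the first inequality of Theorem \ref{BJbounds}. It is based on Bartoszy\'nski's decomposition of a null set along two interlaced interval partitions \cite{BartCov}.

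\begin{lemma}\label{tworounds}
Let $X$ be slalom-small and let $H_{n}\subseteq\Cantor\times\Cantor$ be clopen sets with $\sum_{n}\max_{x}\mu((H_{n})_{x})<\infty$. Then there is $y\in\Cantor$ such that for every $x\in X$ we have $(x,y)\notin H_{n}$ for almost all $n$.
\end{lemma}

\begin{proof}
Choose alternately the terms of two increasing sequences $(l_{k})$ and $(n_{k})$, with $l_{0}=0$, so that
\begin{itemize}
\item[--] $\sum_{n\geq n_{k}}\max_{x}\mu((H_{n})_{x})\leq4^{-k}2^{-l_{k}}$,
\item[--] for $n<n_{k}$, membership of $(x,y)$ in $H_{n}$ depends only on $x$ and $y|_{l_{k+1}}$.
\end{itemize}
Let $I_{k}=[l_{k},l_{k+1})$. Let $L_{k}$ be the closure of $\bigcup_{n_{k}\leq n<n_{k+1}}H_{n}$ under changes of the first $l_{k}$ digits of $y$. Each section $(L_{k})_{x}$ has measure at most $4^{-k}$ and depends only on the coordinates in $I_{k}\cup I_{k+1}$. We regard it as a subset of $2^{I_{e}}\times2^{I_{o}}$, where $e$ is the even and $o$ the odd member of $\{k,k+1\}$. Call $s\in2^{I_{e}}$ \emph{$(x,k)$-heavy} if the fibre of $(L_{k})_{x}$ over $s$ has density greater than $2^{-k}$. The $(x,k)$-heavy strings have density at most $2^{-k}$.

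For even $i$ let $S_{i}(x)\subseteq2^{I_{i}}$ consist of the strings that are $(x,i-1)$-heavy or $(x,i)$-heavy. This set has density at most $3\cdot2^{-i}$ and depends continuously on $x$. As $X$ is slalom-small, there are $s_{i}\in2^{I_{i}}$, for even $i$, such that for each $x\in X$ we have $s_{i}\notin S_{i}(x)$ for almost all even $i$.

For odd $i$ consider the fibre of $(L_{i-1})_{x}$ over $s_{i-1}$ and the fibre of $(L_{i})_{x}$ over $s_{i+1}$. Let $S_{i}(x)\subseteq2^{I_{i}}$ be the union of those among these two fibres that lie over a string which is not heavy. The same density bound holds, and a second application of the hypothesis gives strings $s_{i}$ for odd $i$. Let $y=\bigcup_{i}s_{i}$. For every $x\in X$ we have $(x,y)\notin L_{k}$ for almost all $k$.
\end{proof}

Let $G^{+}=G\cup\{\infty\}$ be the one-point compactification of $G$, with $\infty$ isolated if $G$ is compact.

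\begin{proposition}\label{images}
If $X$ is slalom-small and $f:\Cantor\rightarrow G^{+}$ is continuous, then $f[X]\cap G\in\SM(G)$.
\end{proposition}

\begin{proof}
Fix a compact $K\subseteq G$ and a left Haar measure $m$ with $m(K)=1$. There is a map $\theta:\Cantor\rightarrow K$, continuous at almost every point, that carries $\mu$ to $m|_{K}$. To obtain it, lift $m|_{K}$ along a continuous surjection from the middle-thirds Cantor set onto $K$. Then compose binary expansion, the monotone quantile function of the lifted measure, and the surjection.

Let $N\subseteq G$ be null. The relatively compact open sets with null boundary form a base of $G$. Hence every open $U\subseteq G$ is covered by countably many compact sets whose measures add up to $m(U)$. It follows that there are compact sets $N_{n}$ with $\sum_{n}m(N_{n})<\infty$ such that each point of $N$ lies in infinitely many of them.

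Let $H'_{n}$ be the closure of $\{(x,y):f(x)\in G\text{ and }f(x)\theta(y)\in N_{n}\}$. If $(x,y)\in H'_{n}$, then $f(x)$ belongs to the compact set $N_{n}K^{-1}\subseteq G$. If in addition $\theta$ is continuous at $y$, then $f(x)\theta(y)\in N_{n}$. So all vertical sections of $H'_{n}$ have measure at most $m(N_{n})$. By compactness, $H'_{n}$ is contained in a clopen set $H_{n}$ whose vertical sections have measure less than $m(N_{n})+2^{-n}$.

Take $y$ from Lemma \ref{tworounds} and let $t=\theta(y)$. If $x\in X$ and $f(x)\in G$, then $f(x)t$ lies in only finitely many $N_{n}$, so $f(x)t\notin N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $j$ from Lemma \ref{embedding}. The implication (1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) is Lemma \ref{digits}, and (3)$\Rightarrow$(1) follows from Proposition \ref{images}.

Every space $\Slm(F,b)$ is a continuous image of $\Cantor$, so $\slinf$ is the least size of a set that is not slalom-small. Thus (2)$\Rightarrow$(3) gives $\non(\SM(G))\leq\slinf$. Proposition \ref{images}, applied to a continuous surjection onto $G^{+}$, gives the opposite inequality.
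\end{proof}

We can now complete the analogy with the formula for category quoted in the introduction.

\begin{corollary}\label{minb}
$\min\{\bbb,\non(\SM(G))\}=\min\{\bbb,\cov(\Null)\}$. In particular, if $\cov(\Null)<\bbb$, then $\non(\SM(G))=\slinf=\cov(\Null)$.
\end{corollary}

\begin{proof}
Clearly $\cov(\Null)\leq\slinf$. It remains to see that $\min\{\bbb,\slinf\}\leq\cov(\Null)$, which is due to Bartoszy\'nski \cite{BartCov}. Let $\kappa<\min\{\bbb,\slinf\}$ and let $N_{\alpha}$, $\alpha<\kappa$, be null. There are clopen sets $U^{\alpha}_{n}$ of measure at most $2^{-n}$ with $N_{\alpha}\subseteq\limsup_{n}U^{\alpha}_{n}$. Since $\kappa<\bbb$, after replacing finitely many terms of each sequence by $\emptyset$ we may assume that every family $\mathcal{U}_{n}=\{U^{\alpha}_{n}:\alpha<\kappa\}$ is finite. Let $x\mapsto(U_{n}(x))_{n}$ be a continuous surjection of $\Cantor$ onto $\prod_{n}\mathcal{U}_{n}$. Apply Lemma \ref{tworounds} to $H_{n}=\{(x,y):y\in U_{n}(x)\}$ and to a set of size at most $\kappa$ containing a preimage of each sequence $(U^{\alpha}_{n})_{n}$. We get a point outside all the sets $N_{\alpha}$.
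\end{proof}

The theorem also describes the class defined by Borel images, the setting of \cite{BJimages}.

\begin{corollary}
For $X\subseteq\Cantor$ the following are equivalent:
\begin{itemize}
\item[--] every Borel image of $X$ in $\Cantor$ is strongly meager,
\item[--] for every summable $(F,b)$ and every Borel $S:X\rightarrow\Slm(F,b)$ there is $g\in\PIF$ such that $g\in^{\infty}S(x)$ holds for no $x\in X$.
\end{itemize}
\end{corollary}

\begin{proof}
Each condition says that all Borel images of $X$ in $\Cantor$ are slalom-small. For the first this is Theorem \ref{main}. For the second, note that $\Slm(F,b)$ is homeomorphic to a retract of $\Cantor$.
\end{proof}

\section{The dual Borel conjecture from cardinal invariants}\label{SecDual}

The dual Borel conjecture for $G$ states that all members of $\SM(G)$ are countable. Carlson \cite{Carlson} showed that for the reals it holds in the Cohen model. It is also consistent with Martin's axiom for $\sigma$-centered posets (Judah, Shelah \cite{JudahShelah}; see also Pawlikowski \cite{PawFS}), and Bartoszy\'nski and Shelah \cite{BSsmall} built a model in which $\SM=[\Cantor]^{<\continuum}$. These proofs analyze particular forcing iterations. We show that an inequality between two cardinal invariants is enough.

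\begin{theorem}\label{dual}
Assume $\cov(\Null)<\ppp$, and let $G$ be $\Cantor$ or $\R$. Then a set $Y\subseteq G$ is strongly meager if and only if $|Y|<\cov(\Null)$.
\end{theorem}

\begin{proof}
Let $\kappa=\cov(\Null)$. Since $\kappa<\ppp\leq\bbb$, Corollary \ref{minb} shows that all sets of size less than $\kappa$ are strongly meager, and that some $X\subseteq\Cantor$ of size $\kappa$ is not slalom-small.

Let $|Y|\geq\kappa$. As $\kappa$ is uncountable, we can choose distinct points $a_{x}\in Y$, for $x\in X$, which are linearly independent over $\Z/2$ if $G=\Cantor$, and which together with $1$ are linearly independent over $\mathbb{Q}$ if $G=\R$. By Lemma \ref{digits} it suffices to show that $(a_{x})_{x\in X}$ has digits.

Let $G=\R$. Consider the pairs $(s,E)$, where $E\subseteq X$ is finite and $s=(\xi_{i})_{i<n}$ is a sequence of positive integers, each divisible by twice the previous one. Put $(s',E')\leq(s,E)$ if $s'\supseteq s$, $E'\supseteq E$, and \eqref{approx} holds for all $x\in E$ and $|s|\leq i<|s'|$. Finitely many conditions with the same $s$ have a common extension, so the poset is $\sigma$-centered. By Kronecker's theorem, for every positive integer $\xi$ the positive multiples of $(2\xi a_{x})_{x\in E}$ are dense in $(\R/\Z)^{E}$. Hence $s$ can always be extended. Since $\kappa<\ppp$, some filter meets the dense sets $\{(s,E):|s|\geq n\}$ and $\{(s,E):x\in E\}$ for all $n\in\omega$ and $x\in X$. It provides a sequence $(\xi_{i})_{i\in\omega}$ as required in Lemma \ref{line}.

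Let $G=\Cantor$. We use the same poset, except that $s=(\chi_{i})_{i<n}$ is now a linearly independent sequence of continuous homomorphisms $\Cantor\rightarrow\Z/2$, and \eqref{approx} is replaced by $\chi_{i}(a_{x})=\br(x)(\sigma_{i})$. Infinitely many continuous homomorphisms take prescribed values on a finite independent set, so again $s$ can always be extended. For the resulting sequence put $d(t)(\sigma_{i})=\chi_{i}(t)$. By independence, $d$ is a continuous surjective homomorphism, so it preserves measure. Also $d(a_{x})=^{*}\br(x)$ for all $x\in X$, as required.
\end{proof}

\begin{corollary}
Assume $\ppp>\omega_{1}$. The following are equivalent:
\begin{itemize}
\item[--] $\cov(\Null)=\omega_{1}$,
\item[--] the dual Borel conjecture for $\Cantor$,
\item[--] the dual Borel conjecture for $\R$,
\item[--] every slalom-small set is countable.
\end{itemize}
\end{corollary}

\begin{proof}
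The first item implies the second and the third by Theorem \ref{dual}. Each of these implies the fourth by Theorem \ref{main}. The fourth gives $\cov(\Null)\leq\slinf=\omega_{1}$.
\end{proof}

We do not know whether the last three items are equivalent in ZFC.

\begin{question}
Does the existence of an uncountable strongly meager set imply the existence of an uncountable slalom-small set?
\end{question}

\section{Unions of two strongly meager sets}\label{SecIdeal}

Bartoszy\'nski and Shelah \cite{BSideal} proved from the Continuum Hypothesis that $\SM(\Cantor)$ is not an ideal. Theorem \ref{main} removes the group from this problem. This leads to a short proof that works for every $G$ under a weaker hypothesis. As in \cite{BSideal}, the finite part of the argument is a probabilistic estimate that can be iterated a prescribed number of times.

\begin{theorem}\label{notideal}
Assume $\ppp=\cov(\Null)=\continuum$. There are two slalom-small sets whose union is not slalom-small. Consequently, $\SM(G)$ is not an ideal for any non-discrete locally compact Polish group $G$.
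\end{theorem}

Together with Theorem \ref{dual} this gives a complete answer under Martin's axiom for $\sigma$-centered posets.

\begin{corollary}
Assume $\ppp=\continuum$, and let $G$ be $\Cantor$ or $\R$. Then $\SM(G)$ is an ideal if and only if $\cov(\Null)<\continuum$.
\end{corollary}

We start with the finite part. Fix $0<p<1$, and let $\Omega$ be a finite set and $k\geq2$ an integer. A pair $(\A_{0},\A_{1})$ of families of subsets of $\Omega$ is \emph{$k$-good} (for $p$) if there are probability measures $\lambda_{i}$ on $\A_{i}$ and a set $R\subseteq\Omega$ such that
\begin{itemize}
\item[(a)] for each $a\in R$ there is $i<2$ with $\lambda_{i}\{A:a\in A\}=1$,
\item[(b)] $\left|p^{-|L|}\lambda_{i}\{A:L\subseteq A\}-1\right|\leq1/k$ for both $i<2$ and all $L\subseteq\Omega\setminus R$ with $|L|\leq k$.
\end{itemize}
The property is preserved when the families grow or $k$ decreases, and it implies that $\A_{0}\cup\A_{1}$ covers $\Omega$. Put $k^{+}=\lceil24k^{3}p^{-2k}\rceil$.

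\begin{lemma}\label{good}
Let $\lambda_{0}$, $\lambda_{1}$ and $R$ witness that $(\A_{0},\A_{1})$ is $k^{+}$-good. If $\mathcal{B}\subseteq\A_{0}$ and $\lambda_{0}(\mathcal{B})\geq\frac12$, then $(\mathcal{B},\A_{1})$ is $k$-good.
\end{lemma}

\begin{proof}
Let $\lambda'_{0}$ be $\lambda_{0}$ conditioned on $\mathcal{B}$, and let $\varphi_{L}(A)=p^{-|L|}1_{\{L\subseteq A\}}-1$. Take a maximal disjoint family $L_{1},\dots,L_{M}$ of sets $L\subseteq\Omega\setminus R$ with $|L|\leq k$ and $|\int\varphi_{L}\,d\lambda'_{0}|>1/k$. For a suitable choice of signs, $\Phi=\sum_{m}\pm\varphi_{L_{m}}$ satisfies $\int_{\mathcal{B}}\Phi\,d\lambda_{0}\geq M/(2k)$.

For disjoint $L,L'$ we have $\varphi_{L}\varphi_{L'}=\varphi_{L\cup L'}-\varphi_{L}-\varphi_{L'}$. Also $|\varphi_{L_{m}}|\leq p^{-k}$. So the Cauchy--Schwarz inequality and (b) give
\[
\frac{M^{2}}{4k^{2}}\leq\int\Phi^{2}\,d\lambda_{0}\leq Mp^{-2k}+\frac{3M^{2}}{k^{+}}\leq Mp^{-2k}+\frac{M^{2}}{8k^{2}}.
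\]
Hence $M\leq8k^{2}p^{-2k}$, and the set $R'=\bigcup_{m}L_{m}$ satisfies $|R'|+k\leq k^{+}$.

Let $\lambda'_{1}$ be $\lambda_{1}$ conditioned on $\{A:R'\subseteq A\}$. We check that $\lambda'_{0}$, $\lambda'_{1}$ and $R\cup R'$ witness the conclusion. Condition (a) is clear, and (b) holds for $\lambda'_{0}$ by maximality. If $L\subseteq\Omega\setminus(R\cup R')$ and $|L|\leq k$, then $p^{-|L|}\lambda'_{1}\{A:L\subseteq A\}$ is a quotient of two numbers within $1/k^{+}$ of $1$. So it is within $4/k^{+}\leq1/k$ of $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notideal}]
For each $n$ use the parameter $p_{n}=2^{-n-1}$, and let $k_{n,0}=2$ and $k_{n,r+1}=k_{n,r}^{+}$. A pair of families of subsets of $F(n)$ \emph{has rank $r$} if it is $k_{n,r}$-good for $p_{n}$. Choose $F(n)\geq2^{n}$ so large that, with $b(n)=\lfloor2p_{n}F(n)\rfloor$, the pair formed by two copies of $[F(n)]^{\leq b(n)}$ has rank $n$. This is possible by the law of large numbers: take $R=\emptyset$ and a $p_{n}$-random subset of $F(n)$ conditioned on having at most $b(n)$ elements.

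The pair $(F,b)$ is summable, and $\mathcal{S}=\Slm(F,b)$ is homeomorphic to $\Cantor$. We construct slalom-small sets $X_{0},X_{1}\subseteq\mathcal{S}$ such that for every $h\in\PIF$ some $x\in X_{0}\cup X_{1}$ has $h\in^{\infty}x$. This proves the first assertion, and the second then follows from Theorem \ref{main}.

Let $Q$ be the countable set of those $x\in\mathcal{S}$ that are eventually empty. Let $x[n,A]$ be $x$ with its $n$-th value replaced by $A$, and for $C\subseteq\mathcal{S}$ let
\[
\A_{n}(C,x)=\{A\in[F(n)]^{\leq b(n)}:x[n,A]\in C\}.
\]
A pair $(C_{0},C_{1})$ of closed subsets of $\mathcal{S}$ is \emph{rich} if for all $x_{0}\in Q\cap C_{0}$, $x_{1}\in Q\cap C_{1}$ and $r\in\omega$, the pair $(\A_{n}(C_{0},x_{0}),\A_{n}(C_{1},x_{1}))$ has rank $r$ for infinitely many $n$. The pair $(\mathcal{S},\mathcal{S})$ is rich.

A \emph{test} is a continuous map $S:\mathcal{S}\rightarrow\Slm(F',b')$, where $(F',b')$ is summable. For $g\in\Pi F'$ and $m\in\omega$ put
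\[
C(S,g,m)=\{x\in\mathcal{S}:\forall l\geq m\ \ g(l)\notin S(x)(l)\}.
\]
These sets are closed and increase with $m$.

\begin{claim}\label{rich}
If $(C_{0},C_{1})$ is rich and $S$ is a test, then for almost every $g$ all the pairs $(C_{0}\cap C(S,g,m),C_{1})$, $m\in\omega$, are rich. The same holds with the two sides exchanged.
\end{claim}

\begin{proof}
Fix $m$ and $x_{i}\in Q\cap C_{i}$ for $i<2$; there are countably many such choices. Let $E=\{g:x_{0}\in C(S,g,m)\}$ and
\[
\delta_{n}=\max_{A}\mu\{g\in E:x_{0}[n,A]\notin C(S,g,m)\}.
\]
Given $l_{0}$, for all large $n$ and all $A$ the slaloms $S(x_{0}[n,A])$ and $S(x_{0})$ agree below $l_{0}$, and then $\delta_{n}\leq\sum_{l\geq l_{0}}b'(l)/F'(l)$. Hence $\delta_{n}\rightarrow0$.

Choose $n_{0}<n_{1}<\dots$ so that $\delta_{n_{r}}\leq2^{-r}$ and $(\A_{n_{r}}(C_{0},x_{0}),\A_{n_{r}}(C_{1},x_{1}))$ has rank $r+1$. Let $\lambda^{r}$ be the witnessing measure on the first family. By Fubini's theorem and Markov's inequality, the set of $g\in E$ with
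\[
\lambda^{r}\{A:x_{0}[n_{r},A]\notin C(S,g,m)\}>\tfrac12
\]
has measure at most $2^{1-r}$. So for almost every $g\in E$ this inequality fails for all large $r$. For such $r$ the pair $(\A_{n_{r}}(C_{0}\cap C(S,g,m),x_{0}),\A_{n_{r}}(C_{1},x_{1}))$ has rank $r$, by Lemma \ref{good}.
\end{proof}

List all tests as $(S_{\alpha})_{\alpha<\continuum}$ and the elements of $\PIF$ as $(h_{\alpha})_{\alpha<\continuum}$. At stage $\alpha$ we choose functions $g^{0}_{\alpha},g^{1}_{\alpha}$ and add one point to $X_{0}$ or to $X_{1}$. At any moment, $\C_{i}$ denotes the family consisting of $\mathcal{S}$ and all finite intersections of the sets $C(S_{\beta},g^{i}_{\beta},m)$ defined so far. We keep the following conditions:
\begin{itemize}
\item[(i)] every pair in $\C_{0}\times\C_{1}$ is rich,
\item[(ii)] $Q\cup X_{i}\subseteq\bigcup_{m}C(S_{\beta},g^{i}_{\beta},m)$ whenever $g^{i}_{\beta}$ is defined.
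\end{itemize}
By Claim \ref{rich} and the Borel--Cantelli lemma, these conditions require $g^{0}_{\alpha}$ to avoid fewer than $\continuum$ null sets. Since $\cov(\Null)=\continuum$, we can choose $g^{0}_{\alpha}$, and then $g^{1}_{\alpha}$ in the same way.

There is now $i<2$ such that
\begin{itemize}
\item[($*$)] for all $C\in\C_{i}$ and $x\in Q\cap C$ we have $h_{\alpha}(n)\in\bigcup\A_{n}(C,x)$ for infinitely many $n$.
\end{itemize}
Indeed, counterexamples on both sides would contradict (i), because the members of a pair of rank $0$ cover $F(n)$.

Consider the triples $(x,l,C)$ with $C\in\C_{i}$, $x\in Q\cap C$ and $l\in\omega$. Put $(x',l',C')\leq(x,l,C)$ if $l'\geq l$, $x'|_{l}=x|_{l}$ and $C'\subseteq C$. Finitely many triples with the same $x$ have a common extension, so this poset is $\sigma$-centered. The following sets are dense:
\begin{itemize}
\item[--] for $\beta\leq\alpha$, the triples with $C\subseteq C(S_{\beta},g^{i}_{\beta},m)$ for some $m$, by (ii),
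\item[--] for $m\in\omega$, the triples with $h_{\alpha}(n)\in x(n)$ for some $n\in[m,l)$, by ($*$).
\end{itemize}
Since $\ppp=\continuum$, a filter meets all of them. Let $y$ be the union of the sequences $x|_{l}$ over the triples in this filter. Then $h_{\alpha}\in^{\infty}y$. Every $C$ occurring in the filter is closed and contains points arbitrarily near $y$, so it contains $y$. Thus we can add $y$ to $X_{i}$ and preserve (ii).

When the construction is over, (ii) shows that $X_{0}$ and $X_{1}$ are slalom-small.
\end{proof}

\section{Uniformity of $\Estar$}\label{SecE}

We return to closed null sets. By the next theorem, $\slstar$ many translates of one set from $\E$ cover all of $\Cantor$ apart from a null set. Recall that $\slstar$ is the lower bound for $\non(\Estar)$ found in \cite{Cieslak}.

\begin{theorem}
There are $E\in\E$ and $X\subseteq\Cantor$ with $|X|\leq\slstar$ such that $X+E$ has full measure. Consequently,
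\[
\slstar\leq\non(\Estar)\leq\max\{\slstar,\non(\Null)\},
\]
and $\non(\Estar)=\slstar$ whenever $\non(\Null)<\non(\Estar)$.
\end{theorem}

\begin{proof}
Let $\mathcal{F}\subseteq\Slm(F,b)$ witness the value of $\slstar$. Choose $n_{0}<n_{1}<\dots$ with $b(n_{i})\leq\varepsilon(2^{-i})F(n_{i})$, and let $K_{i}=[F(n_{i})]^{\leq b(n_{i})}$. By Theorem \ref{finite}, the family $K_{i}$, indexed by itself, is $2^{-i}$-realized in $(\Z/2)^{K_{i}}$ along the unit vectors, by some $D_{i}$ and $\pi_{i}$. Identify $\Cantor$ with $\prod_{i}(\Z/2)^{K_{i}}$ and put
\[
E=\{z:\forall^{\infty}i\ \ z(i)\in D_{i}\}\in\E,\qquad N=\{z:\exists^{\infty}i\ \ z(i)\in D_{i}\}\in\Null.
\]
For $S\in\mathcal{F}$ let $x_{S}(i)=e_{S(n_{i})}$, and let $X=\{x_{S}:S\in\mathcal{F}\}$.

Given $z\notin N$, take $S\in\mathcal{F}$ such that $\pi_{i}(z(i))\in S(n_{i})$ for almost all $i$. As $z(i)\notin D_{i}$ for almost all $i$, we get $z+x_{S}\in E$. Hence $\Cantor\setminus N\subseteq X+E$.

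If $U$ is not null, then every $z$ has some $u\in U$ with $z+u\notin N$. So $(X+U)+E=\Cantor$, which gives the upper bound.
\end{proof}

The exceptional set $N$ comes from the hypothesis $z\notin D$ in the definition of a realization. If Theorem \ref{finite} held without this hypothesis, the proof above would give $X+E=\Cantor$. We could not decide that finite statement, which resembles Levine's hat problem (see \cite{AFKK}).

\begin{question}
Is $\non(\Estar)=\slstar$ provable in ZFC?
\end{question}

\end{document}
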